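\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\Dom}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac12}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Cascades for the cubic half-wave equation]
{A Short Proof of Infinite Cascades for the Cubic Half-Wave Equation on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
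We give a short proof of X.~Chen's theorems on infinite Sobolev cascades for
the cubic half-wave equation on the line, with better rates. For either sign,
every $s>\half$ and every $\kappa<s$, a dense set of $H^s$ data, below the
mass threshold in the focusing case, satisfies
$\|u(t)\|_{H^s}/(1+t)^\kappa\to\infty$. For a dense set of $H^\infty$ data,
the same limit holds simultaneously for all $s>\half$ and $\kappa<s-\half$.
Both results come from one explicit family of rational data and the Lax pair
of the Szeg\H{o} equation. No two-soliton construction or long-time
approximation theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The conservation laws of a Hamiltonian equation usually leave its high Sobolev
norms uncontrolled, and the study of their growth goes back to Bourgain
\cite{Bourgain}. Unbounded orbits were found by Hani \cite{Hani} for a family
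of periodic cubic equations, and by Hani, Pausader, Tzvetkov and Visciglia
\cite{HPTV} for the cubic NLS on product spaces. For the cubic Szeg\H{o}
equation, whose Lax pair was discovered by G\'erard and Grellier \cite{GG10},
they are known both on the circle \cite{GG17} and on the line
\cite{P11,GPinverse}.

The Szeg\H{o} flow approximates small solutions of the cubic half-wave
equation for a logarithmic multiple of the nonlinear time scale
\cite{GG12,P13}, and this gives logarithmic growth on finite intervals. In the
focusing case, G\'erard, Lenzmann, Pocovnicu and Rapha\"el \cite{GLPR}
constructed a two-soliton whose $H^1$ norm grows polynomially for a long time
and then saturates. Chen \cite{ChenLine} glued translates of these solutions
into infinite cascades on the line. In \cite{ChenTorus} he obtained
exponential cascades for the defocusing equation on the torus by a different
method.

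The equation is
\begin{equation}\label{eq:hw}
 i\partial_tu-|D|u=\mu|u|^2u,\qquad x\in\R,\qquad D=-i\partial_x,
\end{equation}
with $\mu=+1$ (defocusing) or $\mu=-1$ (focusing). The sign is fixed
throughout, and $\Phi_t$ denotes the flow. If $u$ is a solution, so is
$\lambda^{1/2}u(\lambda t,\lambda x)$ for $\lambda>0$.

We normalize the Fourier transform by
$f(x)=\int e^{ix\xi}\widehat f(\xi)\,d\xi$, so that
$\widehat{fg}=\widehat f*\widehat g$, and we put
\[
 \ip fg=\int\widehat f\,\overline{\widehat g}\,d\xi,\qquad
 \norm f_{H^s}^2=\int(1+\xi^2)^s|\widehat f|^2\,d\xi,\qquad
 \norm f_{\dot H^s}^2=\int|\xi|^{2s}|\widehat f|^2\,d\xi.
\]
The usual $L^p$ norm is $\norm f_p$. A norm without subscript is either
$\norm f=\ip ff^{1/2}=(2\pi)^{-1/2}\norm f_2$ or an operator norm. We write
$\Pi_\pm$ for the projections onto positive and negative frequencies,
$f_\pm=\Pi_\pm f$, and $L^2_+=\Pi_+L^2$. The space $H^\infty=\bigcap_mH^m$
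carries its Fr\'echet topology.

Let $Q$ be the ground state of $|D|Q+Q=Q^3$. Fix $0<q\leq\norm Q_2$ if
$\mu=-1$, let $q=\infty$ if $\mu=+1$, and set
\[
 \X_s=\{f\in H^s(\R):\norm f_2<q\},\qquad \tfrac12<s\leq\infty.
\]
We use the standard Cauchy theory; see \cite{KLR,P13} and
\cite[Section~1.1]{GLPR}. For $\half<s<\infty$, each $f\in\X_s$ generates a
unique solution in $C(\R;H^s)$, the solution map is continuous from $\X_s$ to
$C([0,T];H^s)$ for every $T$, and the mass, momentum and energy
\[
 \int|u|^2,\qquad \int\overline u\,Du,\qquad
 \int\overline u\,|D|u+\frac\mu2\int|u|^4
\]
are conserved. Apart from textbook inequalities, this is the only result that
we quote without proof.

\subsection{Results and ideas}

The first theorem concerns a fixed Sobolev space.

\begin{theorem}[Cascades in $H^s$]\label{thm:limit}
Let $\mu=\pm1$, $\half<s<\infty$ and $0\leq\kappa<s$. The data $f$ such that
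\begin{equation}\label{eq:limit}
 \lim_{t\to\infty}\frac{\norm{\Phi_tf}_{H^s}}{(1+t)^\kappa}=+\infty
\end{equation}
are dense in $\X_s$.
\end{theorem}

Theorem~1.1 of \cite{ChenLine} is the case $\mu=-1$, $s\leq1$ and
$\kappa<2s(2s-1)/(4s-1)$. This last threshold is smaller than $s$; for $s=1$
it equals $2/3$.

\begin{theorem}[Cascades in $H^\infty$]\label{thm:smooth}
Let $\mu=\pm1$. Every nonempty open subset of $\X_\infty$ contains a datum
which satisfies \eqref{eq:limit} for all $s>\half$ and all
$0\leq\kappa<s-\half$.

If $s>\half$ and $h:[0,\infty)\to(0,\infty)$ is $O(t^\kappa)$ at infinity for
some $\kappa<s-\half$, then
\begin{equation}\label{eq:limsup}
 \Bigl\{f\in\X_\infty:\ \limsup_{t\to\infty}
 \frac{\norm{\Phi_tf}_{H^s}}{h(t)}=+\infty\Bigr\}
\end{equation}
is a dense $G_\delta$ subset of $\X_\infty$. One dense $G_\delta$ set is
contained in \eqref{eq:limsup} for all such pairs $(s,h)$.
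\end{theorem}

This contains \cite[Theorem~1.2]{ChenLine}, where
$h=o((\log(2+t))^{(2s-1)/(4s-1)})$. The data in the first assertion are
obtained by a direct construction.

In \cite{ChenLine}, the first theorem rests on the two-soliton of \cite{GLPR}
and on several estimates from its construction, while the second rests on the
approximation theorem of \cite{P13}. We replace both inputs by three lemmas.
Consider a solution of amplitude $\eta^{1/2}$ up to time $\tau/\eta$. Its
positive-frequency part solves the Szeg\H{o} equation with a relative error of
size $\eta$, up to powers of $\tau$ (Lemma~\ref{lem:negative}). Comparing it
with an exact Szeg\H{o} solution by Gronwall's inequality would cost
$e^{C\tau}$. Instead, we transport one test function by the unitary propagator
of the Lax pair, and the errors accumulate only polynomially
(Lemma~\ref{lem:forced}). Finally, for every $n$ there are explicit data which
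concentrate this function at scale $\tau^{-n}$ (Lemma~\ref{lem:data}). Since
$n$ is arbitrary, $\tau$ can be a very small power of $1/\eta$, and all the
polynomial losses become harmless. The resulting bursts are short, but enough
of them can be superposed to cover all large times.

Several ingredients are taken from earlier work. The gluing by translations,
the covering of the time axis by windows, and the replication of packets are
due to Chen \cite{ChenLine}, who relates them to Hani's pasting argument
\cite{Hani}. The identities \eqref{eq:toeplitz}--\eqref{eq:commutator} come
from \cite{GG10,P11,GPformula}, and Lemma~\ref{lem:forced} is a perturbed form
of the computation behind the explicit formula of G\'erard and Pushnitski
\cite{GPformula}. G\'erard and Grellier \cite{GG12} already applied the Lax
pair with an error term to the half-wave equation, in order to obtain upper
bounds, and they controlled negative frequencies by subtracting the momentum
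from the energy. They also used clustered singular values to produce fast
Szeg\H{o} growth on the circle \cite{GG17}. Our data belong to the rational
class solved in \cite{P11}, and we describe them by a Lyapunov equation, as in
\cite{MPT,PT}. The contribution here is the particular family in
Lemma~\ref{lem:data}, together with the observation that its concentration
survives the half-wave perturbation.

\subsection{Organization of the paper}

Section~\ref{sec:decoupling} contains the gluing argument.
Section~\ref{sec:packets} constructs the packets and proves
Theorem~\ref{thm:limit}. In Section~\ref{sec:smooth} the same packets give
Theorem~\ref{thm:smooth}.

\section{Decoupling and gluing}\label{sec:decoupling}

Write $g^y=g(\cdot-y)$ and $N(u)=|u|^2u$.

\begin{lemma}[Distant data]\label{lem:decouple}
Let $s>\half$ and $f,g\in H^s$, with $\norm f_2+\norm g_2<q$. As $y\to\infty$,
\[
 \norm{\Phi_t(f+g^y)}_{H^s}^2\longrightarrow
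 \norm{\Phi_tf}_{H^s}^2+\norm{\Phi_tg}_{H^s}^2,
\]
uniformly on every bounded interval $[0,T]$.
\end{lemma}

\begin{proof}
For $a,b\in C_c^\infty$, both $\norm{a\,b^y}_{H^s}$ and $\ip a{b^y}_{H^s}$
tend to zero. Since $H^s$ is an algebra, this extends to $a,b\in H^s$,
uniformly on compact sets. The solutions $u=\Phi_tf$ and $v=\Phi_tg$ range
over compact sets for $t\in[0,T]$. Hence $N(u+v^y)-N(u)-N(v^y)\to0$ in
$C([0,T];H^s)$. By Duhamel's formula, $d=\Phi_t(f+g^y)-u-v^y$ satisfies
\[
 \norm{d(t)}_{H^s}\leq o(1)+C\int_0^t\norm{d(t')}_{H^s}\,dt'
\]
as long as $\norm d_{H^s}\leq1$, with $C$ independent of $y$. Gronwall's
inequality and continuity give $d\to0$ in $C([0,T];H^s)$. It remains to expand
$\norm{u+v^y}_{H^s}^2$.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $\half<\sigma\leq\infty$ and $f\in\X_\sigma$. For $k\in\N$, let
$g_k\in H^\infty$, let $s_k\in(\half,\sigma]$ be finite, and let
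$I_k\subset[0,\infty)$ be a compact interval. Suppose that
$\norm f_2+\sum_k\norm{g_k}_2<q$ and that $\sum_k\norm{g_k}_{H^m}<\infty$ for
every finite $m\leq\sigma$. Then there are $y_k\in\R$ such that
$F=f+\sum_kg_k^{y_k}\in\X_\sigma$ satisfies
\[
 \norm{\Phi_tF}_{H^{s_k}}\geq\norm{\Phi_tg_k}_{H^{s_k}}-1
 \qquad(k\in\N,\ t\in I_k).
\]
\end{lemma}

\begin{proof}
Put $F_0=f$ and $F_j=F_{j-1}+g_j^{y_j}$. We choose $y_j$ inductively so that
\[
 \norm{\Phi_tF_j}_{H^{s_k}}>\norm{\Phi_tg_k}_{H^{s_k}}-1
 \qquad(k\leq j,\ t\in I_k).
\]
As $y_j\to\infty$, Lemma~\ref{lem:decouple} shows that the left side converges
uniformly on $I_k$ to a limit which dominates both
$\norm{\Phi_tF_{j-1}}_{H^{s_k}}$ and $\norm{\Phi_tg_j}_{H^{s_k}}$. The
inequalities of step $j-1$ hold with a positive margin, by compactness, so
every large $y_j$ works. Now let $j\to\infty$ and use the continuity of the
flow.
\end{proof}

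\section{The concentrating packets}\label{sec:packets}

\subsection{Concentration for a forced Szeg\H{o} equation}

Let $s>\half$. For $b\in H^s$, the Hankel operator $H_bh=\Pi_+(b\overline h)$
is antilinear on $L^2_+$, and
\begin{equation}\label{eq:hankel}
 \widehat{H_bh}(\xi)=\int_0^\infty\widehat b(\xi+\zeta)\,
 \overline{\widehat h(\zeta)}\,d\zeta,\qquad\xi>0.
\end{equation}
Thus $H_b$ depends only on $b_+$, and
$\norm{H_b}\leq\min\{\norm b_\infty,\norm b_{\dot H^{1/2}}\}$. Since
$\ip{H_bh}k=\ip{H_bk}h$, the linear operator $H_b^2$ is self-adjoint and
$\ip{H_b^2h}h=\norm{H_bh}^2$.

For $v\in H^s\cap L^2_+$, define the bounded self-adjoint operator
$B_vh=v\,\Pi_+(\overline vh)$ on $L^2_+$. Define also
$\widehat{Ah}=\partial_\xi\widehat h$ on the domain
$\Dom=\{h\in L^2_+:\widehat h\in H^1(0,\infty)\}$. Then $B_v$ preserves
$\Dom$, and
\begin{align}
 \Pi_+(|v|^2h)&=H_v^2h+B_vh,\label{eq:toeplitz}\\
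 H_{|v|^2v}&=H_v^3+B_vH_v+H_vB_v,\label{eq:lax}\\
 AB_vh&=B_vAh+\ip hv\,v\qquad(h\in\Dom).\label{eq:commutator}
\end{align}
Indeed, put $k=\Pi_+(\overline vh)$, so that $\overline vh=\overline{H_vh}+k$.
Multiplying this identity by $v$ and projecting gives \eqref{eq:toeplitz}.
Multiplying its conjugate by $|v|^2$ and projecting gives \eqref{eq:lax}. For
\eqref{eq:commutator}, note that $\widehat v\in L^1\cap L^2$ and
\[
 \widehat k(\xi)=\int_0^\infty\overline{\widehat v(\zeta)}\,
 \widehat h(\xi+\zeta)\,d\zeta,\qquad
 \widehat{vk}(\xi)=\int_0^\xi\widehat v(\zeta)\,\widehat k(\xi-\zeta)\,d\zeta.
\]
The first formula gives $Ak=\Pi_+(\overline vAh)$ and
$\widehat k(0)=\ip hv$. The second gives $A(vk)=vAk+\widehat k(0)v$.

\begin{lemma}[Explicit data]\label{lem:data}
Fix $n\in\N$. For every large $\tau$ there are $v_0\in H^\infty\cap L^2_+$ and
$\psi\in\Dom$ such that
\[
 \norm{v_0}_{H^m}\lesssim_{m,n}1\quad(m\geq0),\qquad
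 \norm\psi=1\leq\norm{H_{v_0}\psi},
\]
and, with $z(t)=e^{-i\mu tH_{v_0}^2}v_0$,
\begin{equation}\label{eq:small}
 \Bigl\|A\psi-i\mu\int_0^\tau\ip\psi{z(t)}\,z(t)\,dt\Bigr\|
 \lesssim_n\tau^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Indices run from $0$ to $n$. Let $\one=(1,\dots,1)^{\mathsf T}$ and
\[
 \omega_j=\Bigl(1+\frac{2\pi j}\tau\Bigr)^{1/2},\qquad
 \Omega=\operatorname{diag}(\omega_j),\qquad
 \Gamma_{jk}=\frac1{\omega_j+\omega_k},\qquad Z=\Gamma-i\mu\tau\Omega.
\]
Define $\phi_j$ and $v_0$, with Fourier transforms supported in $[0,\infty)$,
by
\[
 \widehat\phi_j(\xi)=(e^{-\xi Z}\one)_j,\qquad v_0=\sum_j\phi_j.
\]

As $\tau\to\infty$, the matrix $Z+i\mu\tau I$ tends to
$Z_\infty=\half\one\one^{\mathsf T}-i\mu\pi\operatorname{diag}(j)$. If $c$ is
a unit eigenvector of $Z_\infty$, its eigenvalue has real part
$\half|\one^{\mathsf T}c|^2$. This is positive: otherwise $c$ would be an
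eigenvector of $\operatorname{diag}(j)$, hence a multiple of a coordinate
vector, with $\one^{\mathsf T}c=0$. So $\norm{e^{-\xi_0Z_\infty}}<\half$ for
some $\xi_0>0$. The shift by $i\mu\tau I$ changes the exponential only by a
phase. Therefore $\norm{e^{-\xi Z}}\lesssim2^{-\xi/\xi_0}$ uniformly for large
$\tau$. This proves the Sobolev bounds and shows that $\phi_j\in\Dom$.

The matrix $Z$ satisfies $Z\Omega+\Omega Z^*=\one\one^{\mathsf T}$.
Integrating the derivative of $e^{-\xi Z}\Omega e^{-\xi Z^*}$ over
$(0,\infty)$ gives $\ip{\phi_j}{\phi_k}=\omega_j\delta_{jk}$. Since $Z$ is
symmetric,
$\widehat v_0(\xi+\zeta)=\sum_j\widehat\phi_j(\xi)\widehat\phi_j(\zeta)$, and
\eqref{eq:hankel} yields
\[
 H_{v_0}\phi_k=\omega_k\phi_k,\qquad
 z(t)=\sum_je^{-i\mu t\omega_j^2}\phi_j.
\]
The exponentials $e^{-i\mu t\omega_j^2}$ are orthogonal on $[0,\tau]$, so
$\int_0^\tau\ip{\phi_k}zz\,dt=\tau\omega_k\phi_k$. As
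$A\phi_k=-\sum_jZ_{kj}\phi_j$, we obtain
\[
 A\phi_k-i\mu\int_0^\tau\ip{\phi_k}zz\,dt=-\sum_j\Gamma_{jk}\phi_j.
\]

Let $\psi$ be the normalization of $\sum_k(-1)^k\binom nk\phi_k$, a vector of
norm at least one. Then $\norm{H_{v_0}\psi}\geq1$, because $\omega_k\geq1$.
Up to sign, $\sum_k(-1)^k\binom nk\Gamma_{jk}$ is the $n$th finite difference,
with step $2\pi/\tau$, of the function
$x\mapsto(\omega_j+\sqrt{1+x})^{-1}$ at $x=0$. It is therefore
$O_n(\tau^{-n})$, which proves \eqref{eq:small}.
\end{proof}

\begin{lemma}[Concentration under forcing]\label{lem:forced}
Let $s>\half$, and take $n,\tau,v_0$ as in Lemma~\ref{lem:data}. Suppose that
$v\in C^1([0,\tau];H^s\cap L^2_+)$ and $E\in C([0,\tau];H^s)$ satisfy
\begin{gather*}
 i\partial_tv=\mu\Pi_+(|v|^2v+E),\qquad v(0)=v_0,\\
 \norm{v(t)}_{H^{1/2}}\leq C_0,\qquad
 \norm{E(t)}_2+\norm{E(t)}_\infty\leq\eps.
\end{gather*}
If $r=\tau^{-n}+\eps\tau^3$ is small enough in terms of $n$ and $C_0$, then
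$\norm{v(\tau)}_{\dot H^s}\gtrsim_{s,n,C_0}r^{1/2-s}$.
\end{lemma}

\begin{proof}
Let $U(t)$ be the unitary solution of $\partial_tU=-i\mu B_{v(t)}U$,
$U(0)=I$. Put $K=U^*H_v^2U$ and $\widetilde v=U^*v$. By \eqref{eq:lax},
\[
 \partial_tH_v=-i\mu(H_v^3+B_vH_v+H_vB_v+H_E).
\]
Since $H_v$ is antilinear, it follows that
\[
 \partial_t(H_v^2)=-i\mu[B_v,H_v^2]-i\mu(H_EH_v-H_vH_E).
\]
Conjugation by $U$ removes the commutator. Also, \eqref{eq:toeplitz} gives
$i\partial_t\widetilde v=\mu K\widetilde v+\mu U^*E_+$. We integrate the
equation for $K$, and then apply Duhamel's formula for the unitary group
$e^{-i\mu tK(0)}$ to $\widetilde v$. On $[0,\tau]$ this gives
\begin{equation}\label{eq:stable}
 \norm{K(t)-K(0)}\lesssim\eps\tau,\qquad
 \norm{\widetilde v(t)-z(t)}\lesssim\eps\tau^2.
\end{equation}

By \eqref{eq:commutator}, $B_{v(t)}$ is also a continuous family of bounded
operators on $\Dom$ with its graph norm. Hence $U(t)\psi$ is a $C^1$ curve in
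$\Dom$, and
\begin{equation}\label{eq:transport}
 \partial_t(U^*AU\psi)=-i\mu\,U^*[A,B_v]U\psi
 =-i\mu\ip\psi{\widetilde v}\,\widetilde v.
\end{equation}
Set $\chi=U(\tau)\psi$. Integrating \eqref{eq:transport} and using
\eqref{eq:small} and \eqref{eq:stable}, we find
\[
 \norm\chi=1,\qquad\norm{A\chi}\lesssim r,\qquad
 \norm{H_{v(\tau)}\chi}^2=\ip{K(\tau)\psi}\psi\geq\tfrac14.
\]
In particular, $|\widehat\chi(\xi)|^2\leq2\norm\chi\norm{A\chi}\lesssim r$ for
all $\xi>0$.

Split $\chi$ at a frequency $R>0$. The low part has norm $O(\sqrt{Rr})$. To
the high part we apply the Cauchy--Schwarz inequality in \eqref{eq:hankel}.
Thus
\[
 \half\leq C\sqrt{Rr}
 +\Bigl(\int_R^\infty\xi\,|\widehat v(\tau,\xi)|^2\,d\xi\Bigr)^{1/2}
 \leq C\sqrt{Rr}+R^{1/2-s}\norm{v(\tau)}_{\dot H^s}.
\]
Choose $R$ so that $C\sqrt{Rr}=\frac14$.
\end{proof}

\subsection{Half-wave packets}

For $0<\eta\ll1$, the substitution $u(t,x)=\eta^{1/2}w(\eta t,x-t)$ turns
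\eqref{eq:hw} into
\begin{equation}\label{eq:w}
 i\partial_tw_+=\mu\Pi_+N(w),\qquad
 \partial_tw_--\frac2\eta\,\partial_xw_-=-i\mu\Pi_-N(w).
\end{equation}
The component $w_-$ crosses $w_+$ at speed $2/\eta$. As in the classical
estimates for one-dimensional Dirac systems, integration along characteristics
turns this into a gain of almost a full power of $\eta$.

\begin{lemma}[Negative frequencies]\label{lem:negative}
Let $w(0)$ lie in $H^\infty\cap L^2_+$ and in a fixed bounded subset of
$H^{1/2}$. For small $\eta$, the solution of \eqref{eq:w} is global,
$\norm{w(t)}_{H^{1/2}}\lesssim1$, and
\[
 \norm{w_-(t)}_p\lesssim_p\eta^{1-1/p}\tau^4
 \qquad(2\leq p<\infty,\ \tau\geq1,\ 0\leq t\leq\tau).
\]
\end{lemma}

\begin{proof}
The mass of $u$ is $O(\eta)$, so the solution is global. We use the
Gagliardo--Nirenberg inequality
$\norm b_p\lesssim_p\norm b_2^{2/p}\norm b_{\dot H^{1/2}}^{1-2/p}$. Together
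with the conservation of $\norm w_2$ and of
$\norm{|D|^{1/2}w}_2^2+\frac{\mu\eta}2\norm w_4^4$, it gives
$\norm w_{H^{1/2}}\lesssim1$. Hence $\norm{w_\pm}_p\lesssim_p1$. Subtracting
the momentum shows that $2\norm{|D|^{1/2}w_-}_2^2+\frac{\mu\eta}2\norm w_4^4$
is conserved. As $w_-(0)=0$, we get
\[
 \norm{w_-}_{\dot H^{1/2}}^2\lesssim\eta,\qquad
 \norm{w_-}_{3p}^3\lesssim_p\eta^{3/2-1/p}.
\]

The projections $\Pi_\pm$ are bounded on $L^p$ for $1<p<\infty$. By the first
equation in \eqref{eq:w}, $|w_+|$ is bounded on $[0,\tau]$ by the
time-independent function
\[
 W=|w(0)|+\int_0^\tau|\Pi_+N(w(t'))|\,dt',\qquad\norm W_3\lesssim\tau.
\]
The second equation gives
\[
 w_-(t)=-i\mu\,\Pi_-\int_0^tN(w)\bigl(t',\,\cdot+2(t-t')/\eta\bigr)\,dt'.
\]
Since $|N(w)|\leq4W^3+4|w_-|^3$, the inequalities of Minkowski and Young yield
\begin{align*}
 \norm{w_-(t)}_p
 &\lesssim_p\eta\,\Bigl\|\int_0^{2\tau/\eta}W^3(\cdot+y)\,dy\Bigr\|_p
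 +\tau\sup_{t'}\norm{w_-(t')}_{3p}^3\\
 &\lesssim_p\eta\,(\tau/\eta)^{1/p}\tau^3+\tau\eta^{3/2-1/p}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}[Packets]\label{prop:packet}
Fix $s>\half$, $a>0$ and $0<\delta<1$. For every large $T$ there is
$g_T\in H^\infty$ such that
\begin{align}
 \norm{g_T}_{H^m}&\lesssim_mT^{-a/2}\bigl(1+T^{m(a-1+\delta)}\bigr)
 &&(m\geq0),\label{eq:packet-small}\\
 \norm{\Phi_tg_T}_{H^s}&\geq T^{a(2s-1)-s-\delta}
 &&(T-T^{1-\delta}\leq t\leq T).\label{eq:packet-large}
\end{align}
All constants may depend on $s$, $a$ and $\delta$.
\end{proposition}

\begin{proof}
Fix $0<\theta<\frac19$ with $10sa\theta<\delta$, and an integer
$n\geq1/\theta$. Put
\[
 \eta=T^{-a},\qquad\tau=\eta^{-\theta},\qquad M=(\eta\tau^9)^{1/2-s}.
\]
Both $\tau$ and $M$ are positive powers of $T$. Let $w$ solve \eqref{eq:w}
with the datum $v_0$ of Lemma~\ref{lem:data}. Let $t_*$ be the largest time in
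$[0,\tau]$ such that $\norm{w(t)}_{H^s}\leq M$ on $[0,t_*]$.

We first bound $w$ in $L^\infty$ on this interval. For $R\geq1$, Bernstein's
inequality and the Cauchy--Schwarz inequality give
\[
 \norm b_\infty\lesssim_{p,s}R^{1/p}\norm b_p+R^{1/2-s}\norm b_{H^s}.
\]
Choose $R$ with $R^{1/2-s}M=\eta$. It is a fixed power of $T$, so we can fix
$p\geq2$ such that $(R/\eta)^{1/p}\leq\tau^{1/4}$. By
Lemma~\ref{lem:negative},
\begin{equation}\label{eq:sup}
 \norm{w_\pm(t)}_\infty\lesssim\tau^{1/4},\qquad
 \norm{w_-(t)}_\infty\lesssim\eta\tau^{17/4}\qquad(0\leq t\leq t_*).
\end{equation}

Suppose that $t_*=\tau$. The error $E=N(w)-N(w_+)$ satisfies
$|E|\lesssim|w_-|(|w_+|^2+|w_-|^2)$. By \eqref{eq:sup} and
$\norm{w_\pm}_4\lesssim1$, we have
$\norm E_2+\norm E_\infty\lesssim\eta\tau^5$. Since $\tau^{-n}\leq\eta$,
Lemma~\ref{lem:forced} applies to $v=w_+$ with $r\lesssim\eta\tau^8$. It gives
\[
 \norm{w(\tau)}_{H^s}\gtrsim(\eta\tau^8)^{1/2-s}=\tau^{s-1/2}M,
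\]
a contradiction for large $T$. Hence $t_*<\tau$ and $\norm{w(t_*)}_{H^s}=M$.

On $[0,t_*]$, the standard product estimate gives
$\norm{N(w)}_{H^s}\lesssim\norm w_\infty^2\norm w_{H^s}\lesssim\tau^{1/2}M$.
The linear flow is isometric, so $t\mapsto\norm{w(t)}_{H^s}$ has Lipschitz
constant $O(\tau^{1/2}M)$ there. Since $\norm{w(0)}_{H^s}$ and
$\norm{w(t)}_2$ are $O(1)$, it follows that
\begin{equation}\label{eq:burst}
 t_*\geq\tau^{-1},\qquad
 \norm{w(t)}_{\dot H^s}\gtrsim M\quad(t_*-\tau^{-1}\leq t\leq t_*).
\end{equation}

It remains to move $t_*$ to $T$ by scaling. Let $\lambda=t_*/(\eta T)$, so
that $T^{a-1}/\tau\leq\lambda\leq T^{a-1}\tau$, and set
$g_T(x)=(\eta\lambda)^{1/2}v_0(\lambda x)$. Then
\[
 \norm{g_T}_{H^m}\lesssim_m\eta^{1/2}(1+\lambda^m),\qquad
 \Phi_tg_T(x)=(\eta\lambda)^{1/2}w\bigl(t_*t/T,\lambda(x-t)\bigr).
\]
For $(1-\tau^{-2})T\leq t\leq T$, estimate \eqref{eq:burst} gives
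\[
 \norm{\Phi_tg_T}_{\dot H^s}\gtrsim\eta^{1/2}\lambda^sM
 \geq T^{a(2s-1)-s}\,\tau^{-10s}.
\]
By the choice of $\theta$, we have $\tau^2\leq\tau^{10s}=o(T^\delta)$. This
proves \eqref{eq:packet-small} and \eqref{eq:packet-large}.
\end{proof}

\subsection{Covering the time axis and proof of Theorem~\ref{thm:limit}}

For $0<\delta\leq\frac23$, put $T_k=k^{2/(3\delta)}$ and
$I_k=[T_{k-1},T_k]$. Then $T_k-T_{k-1}=O(T_k/k)$ and $T_k^{-\delta}=k^{-2/3}$,
so
\begin{equation}\label{eq:windows}
 I_k\subset[T_k-T_k^{1-\delta},T_k]\quad\text{for large }k,\qquad
 \sum_kT_k^{-2\delta}<\infty.
\end{equation}

Given $0\leq\kappa<s$, choose $a$ with $\kappa+s<a(2s-1)<2s$. The upper bound
means that $-a/2+s(a-1)<0$. For small $\delta$,
Proposition~\ref{prop:packet} therefore gives
\[
 \norm{g_T}_{H^s}\lesssim T^{-2\delta},\qquad
 \norm{\Phi_tg_T}_{H^s}\geq T^{\kappa+\delta}
 \quad(T-T^{1-\delta}\leq t\leq T).
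\]
Let $f\in\X_s$. By \eqref{eq:windows}, the sum
$\sum_{k\geq k_0}\norm{g_{T_k}}_{H^s}$ tends to zero as $k_0\to\infty$. For
large $k_0$, apply Lemma~\ref{lem:glue} to the packets $g_{T_k}$ and the
windows $I_k$, $k\geq k_0$, with $\sigma=s_k=s$. We obtain $F\in\X_s$,
arbitrarily close to $f$, such that
\[
 \norm{\Phi_tF}_{H^s}\geq T_k^{\kappa+\delta}-1\geq t^{\kappa+\delta}-1
 \qquad(t\in I_k,\ k\geq k_0).
\]
These windows cover a half-line, and Theorem~\ref{thm:limit} follows.\qed

\section{Cascades from smooth data}\label{sec:smooth}

\subsection{Clusters of packets}

For $a\leq1-\delta$ the packets are small in every Sobolev space, but they
need not become large. Following \cite{ChenLine}, we add many distant copies.

\begin{proposition}[Clusters]\label{prop:cluster}
Let $s>\half$ and $0\leq\kappa<s-\half$, and let $\delta>0$ be small. For
every large $T$ there is $G_T\in H^\infty$ such that
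\[
 \norm{\Phi_tG_T}_{H^s}\geq T^{\kappa+\delta}\qquad
 (T-T^{1-\delta}\leq t\leq T).
\]
For each fixed $m$, one has $\norm{G_T}_{H^m}=O(T^{-2\delta})$ as
$T\to\infty$.
\end{proposition}

\begin{proof}
Take $g=g_T$ from Proposition~\ref{prop:packet} with $a=1-\delta$, and let
$L=\lceil T^{a-4\delta}\rceil$. Then
$\sqrt L\,\norm g_{H^m}\lesssim_mT^{-2\delta}$. Put $S_1=g$ and
$S_l=S_{l-1}+g^{y_l}$ for $2\leq l\leq L$. By Lemma~\ref{lem:decouple}, we can
choose the $y_l$ successively so that
\[
 \norm{S_l}_{H^m}^2<2l\,\norm g_{H^m}^2\quad(m\in\N,\ m\leq T),\qquad
 \norm{\Phi_tS_l}_{H^s}^2>\frac l2\,\norm{\Phi_tg}_{H^s}^2\quad(0\leq t\leq T).
\]
The first inequality with $m=1$ keeps the mass of each $S_l$ small, so the
lemma applies at every step. The function $G_T=S_L$ has the stated upper
bounds. For $T-T^{1-\delta}\leq t\leq T$,
\[
 \norm{\Phi_tG_T}_{H^s}\gtrsim T^{a/2-2\delta}\,T^{a(2s-1)-s-\delta}
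 =T^{s-1/2-(2s+5/2)\delta}.
\]
The last exponent exceeds $\kappa+\delta$ when $\delta$ is small.
\end{proof}

\subsection{The diagonal argument and proof of Theorem~\ref{thm:smooth}}

A nonempty open subset of $\X_\infty$ contains a set
$\{F\in H^\infty:\norm{F-f}_{H^{m_0}}<\eps\}$, where $m_0\in\N$ and
$\norm f_2+\sqrt{2\pi}\,\eps<q$. Enumerate the rational pairs
$(\sigma_j,\kappa_j)$ with $0\leq\kappa_j<\sigma_j-\half$. For each $j$,
Proposition~\ref{prop:cluster} and \eqref{eq:windows} provide $\delta_j>0$,
clusters $G_{j,k}$, and compact windows $I_{j,k}$ covering a half-line, such
that
\[
 \norm{\Phi_tG_{j,k}}_{H^{\sigma_j}}\geq t^{\kappa_j+\delta_j}
 \quad(t\in I_{j,k}),\qquad
 \sum_k\norm{G_{j,k}}_{H^m}<\infty\quad\text{for all }m.
\]
After discarding finitely many $k$ for each $j$, we may assume that
$\sum_k\norm{G_{j,k}}_{H^{m_0+j}}<2^{-j}\eps$. The double sum
$\sum_{j,k}\norm{G_{j,k}}_{H^m}$ is then finite for every $m$, and smaller
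than $\eps$ for $m=m_0$.

Apply Lemma~\ref{lem:glue} to this countable family, with $\sigma=\infty$. It
gives a datum $F$ in the prescribed open set such that, for each $j$,
\[
 \norm{\Phi_tF}_{H^{\sigma_j}}\geq t^{\kappa_j+\delta_j}-1
 \qquad\text{for all large }t.
\]
For real $s$ and $0\leq\kappa<s-\half$, there is $j$ with $\sigma_j\leq s$ and
$\kappa_j\geq\kappa$. Hence $F$ satisfies \eqref{eq:limit}, which proves the
first assertion.

The set \eqref{eq:limsup} equals
\[
 \bigcap_{k\in\N}\ \bigcup_{t>k}\
 \{f\in\X_\infty:\norm{\Phi_tf}_{H^s}>k\,h(t)\},
\]
so it is a $G_\delta$ by continuity of the flow. It contains the dense set of
data just constructed. Finally, intersect these sets over the pairs
$(s,h)=(\sigma_j,(1+t)^{\kappa_j})$. The result is a $G_\delta$ which still
contains that dense set. By the same choice of $j$ as above, it lies in
\eqref{eq:limsup} for every admissible pair $(s,h)$.\qed

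\end{document}
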